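\documentclass[12pt]{article}

\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=red,urlcolor=blue]{hyperref}
\usepackage{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{exam}{Example}
\newenvironment{example}{\begin{exam}\rm}{\hfill$\triangleleft$\end{exam}}
\newtheorem{rema}{Remark}
\newenvironment{remark}{\begin{rema}\rm}{\hfill$\triangleleft$\end{rema}}

\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{The cost of truthful public decisions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent No strategy-proof mechanism for a public project is both efficient and budget-balanced. One can keep efficiency and waste some money, or keep the budget and accept some wrong decisions. We determine the smallest worst-case cost of each route in a large group. With $n$ agents, the best efficient mechanism without deficits guarantees a fraction $1-\Theta(1/\log n)$ of first-best welfare. This proves the conjecture that the fraction tends to one, which had been established only for values with bounded denominators. If instead the budget must balance, values lie in $[0,1]$ and the project costs $n/2$, then the smallest welfare loss over all randomized mechanisms tends to exactly $1/8$. This is half the loss from the usual remedy of ignoring a random agent. The proofs have a parallel in a device from belief identification, which combines an intervention of known direction with two lotteries that have the same marginals.
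\end{abstract}

\section{Introduction}

Whether a public project is worth its cost depends on what it is worth to the people it serves, and only they know this. A planner must therefore ask them, and must make it in their interest to answer truthfully. Doing so is costly. The question of this paper is how small the cost can be made when the group is large.

Consider a town that is deciding whether to build a levee. Residents who benefit more than their share of the bill would like to exaggerate, and the others would like to understate. The mechanism of \cite{Clarke1971} removes this temptation by taxing the residents whose reports swing the decision. But if the town is evenly divided, half of it is pivotal, and the tax revenue is proportional to the population. Nor can the revenue simply be handed back. A resident's refund must not depend on her own report, or else the temptation returns.

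The difficulty is not special to this tax. Every efficient strategy-proof mechanism belongs to the family of \cite{Groves1973}, and no member of the family balances the budget at all profiles \citep{GreenLaffont1979,Holmstrom1979,Walker1980}. The literature has responded in two ways.

The first keeps efficiency, forbids deficits, and designs refunds that waste as little as possible. Performance is measured by the fraction of first-best welfare that the agents keep in the worst case. \cite{Naroditskiy2012} solved this problem for three agents and conjectured that the optimal fraction tends to one as the group grows. \cite{Guo2019} proved this under the assumption that values are rational numbers with bounded denominators. For unrestricted values, the best asymptotic guarantee we know of is $0.102$ \citep{Guo2016}.

The second keeps the budget balanced and gives up efficiency. One agent, the \emph{sink}, is ignored and receives everyone else's taxes \citep{GreenLaffont1979,Faltings2005}. \cite{NathSandholm2019} showed that deterministic mechanisms must have a sink, and they studied the gain from choosing it at random. For general randomized mechanisms they obtained numerical lower bounds on small instances. This left open whether the loss can vanish in large groups.

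We settle both questions. On the first route, the optimal fraction is $1-\Theta(1/\log n)$ (Theorem \ref{T:efficient}). So the conjecture is true, although convergence is far slower than the existing bound suggests. On the second route, when values lie in $[0,1]$ and the cost is $n/2$, the optimal loss tends to $1/8$ (Theorem \ref{T:balanced}). So the loss does not vanish, although it is half the loss of a random sink.

Our method resembles that of \cite{Tsakas2021}, who studies an unrelated problem: detecting whether a person with stakes in an event has misreported its probability. His analyst has an \emph{influential action}, whose effect has a known direction but an unknown size. She also uses two lotteries with the same marginals, so that unknown utility levels cancel when the lotteries are compared. Only an interaction survives, and the known direction suffices to read off its sign. Here the unknown levels are the refunds, and the lotteries are over profiles of values. A comparison of two such lotteries gives the impossibility half of Theorem \ref{T:efficient}. The known direction of an influential action is what makes our refunds work in the other half. Theorem \ref{T:balanced} uses the two ingredients together.

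That refunds cancel in alternating sums is classical \citep{Holmstrom1977,Walker1980}. Those sums use two values per agent, and we will see that the two-valued profiles used so far give the wrong rate. Our refunds invert an empirical characteristic function with a cutoff, a technique from statistical deconvolution \citep{Neumann1997}. We analyze them with the logarithmic integral of complex analysis \citep{Koosis1988}.

Refunds of this general kind go back at least to \cite{Bailey1997}. When a single private good is allocated, the worst-case waste can be made exponentially small \citep{Moulin2009,GuoConitzer2009}, so Theorem \ref{T:efficient} shows that public projects are very different. \cite{Guo2024} found optimal public project mechanisms for four and five agents by computer search. Finally, \cite{Rob1982} studied the Clarke tax in large groups with independently drawn values. Our results concern the worst case and need no prior.

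Section \ref{S:background} sets out the model. Section \ref{S:results} states and proves the two theorems. Section \ref{S:discussion} discusses their scope.

\section{Background}\label{S:background}

\subsection{Strategy-proof mechanisms}

There are $n$ agents, indexed by $j$ and $l$. (The letter $i$ is reserved for the imaginary unit.) A project costs $c\in[1,n/2]$, and each agent keeps her share $c/n$ if it is not built. Agent $j$ values the project at $\theta_j\in[0,1]$. We write $\sigma:=\sum_j\theta_j$, so that first-best welfare is
\[
S(\theta):=\max\{\sigma,c\}=\tfrac12(\sigma+c)+\tfrac12|\sigma-c|.
\]
The case $c=1$ is the model of \cite{Naroditskiy2012}. The case $c=n/2$ is, up to units, the two-alternative model of \cite{NathSandholm2019}. As in those papers, participation is compulsory.

A mechanism consists of Borel functions of the reports: a probability $p$ of building and expected taxes $t_1,\dots,t_n$. Agent $j$ obtains
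\[
U_j:=p\,\theta_j+(1-p)c/n-t_j ,
\]
and the budget surplus is $b:=\sum_jt_j$. The mechanism is \emph{strategy-proof} if truthful reporting is a dominant strategy. By \cite{Myerson1981}, this holds if and only if, for every $j$, the function $p$ is nondecreasing in $\theta_j$ and
\begin{equation}\label{EQ:envelope}
U_j(\theta)-\int_0^{\theta_j}p(y,\theta_{-j})\,dy\quad\text{depends only on }\theta_{-j}.
\end{equation}

A mechanism is \emph{efficient} if $p=1$ when $\sigma>c$ and $p=0$ when $\sigma<c$. By (\ref{EQ:envelope}), the efficient strategy-proof mechanisms are exactly those with $U_j=S-h_j(\theta_{-j})$ for some functions $h_1,\dots,h_n$. Their surplus is
\begin{equation}\label{EQ:surplus}
b(\theta)=\sum_jh_j(\theta_{-j})-(n-1)S(\theta).
\end{equation}
Such a mechanism \emph{guarantees} $\alpha$ if $0\le b\le(1-\alpha)S$ at every profile. In words, it never runs a deficit, and the agents keep at least $\alpha S$. Let $\alpha^*(n,c)$ be the supremum of these guarantees.

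A mechanism is \emph{balanced} if $b=0$ everywhere. Its \emph{loss} is the supremum over profiles of $S-p\sigma-(1-p)c$. When $c=n/2$, a fixed sink has loss $1/2$, and a uniformly random sink has loss tending to $1/4$.

\subsection{Lotteries with equal marginals}

Two lotteries $A$ and $B$ over profiles have \emph{equal marginals} if, for every $j$, they induce the same distribution of $\theta_{-j}$. With two agents, the simplest example is the pair used by \cite{Tsakas2021}. A fair coin makes both coordinates high or both low under $A$, and it makes exactly one of them high under $B$. The following fact is a form of the Holmstr\"om--Walker condition.

\begin{lemma}\label{L:cancel}
Let $A$ and $B$ have equal marginals, and let $G(\theta)=\sum_jh_j(\theta_{-j})$ be bounded and Borel. Then $\E_AG=\E_BG$.
\end{lemma}

\begin{proof}[\textsc{Proof}]
For a set $J$ of agents, let $\theta^J$ be $\theta$ with the coordinates in $J$ set to zero. We have $\sum_J(-1)^{|J|}G(\theta^J)=0$, because the terms of $h_j$ cancel in pairs $J$, $J\cup\{j\}$. Hence $G(\theta)=\sum_{J\neq\emptyset}(-1)^{|J|+1}G(\theta^J)$. Each summand is bounded and Borel and ignores some coordinate, so it has the same expectation under $A$ and $B$.
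\end{proof}

\section{Measuring the two costs}\label{S:results}

By (\ref{EQ:surplus}), an efficient mechanism must approximate $S$ by an average of functions, each of which is blind to one agent. Lemma \ref{L:cancel} identifies the obstacle: no such average can reproduce a difference in expected welfare between lotteries with equal marginals. To measure this obstacle we use two influential actions.

\begin{example}\label{EX:drop}
Leave one agent out. The total value falls by an amount that the agent's own refund is not allowed to see. We only know that the total cannot rise.
\end{example}

\begin{example}\label{EX:raise}
Raise every report slightly. The probability of building changes by an amount that depends on the mechanism. Under strategy-proofness, we only know that it cannot fall.
\end{example}

The effect of leaving out a uniformly random agent is described by
\[
r(\omega):=\frac1n\sum_je^{i\omega\theta_j}.
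\]
Indeed, on average this action multiplies $e^{i\omega\sigma}$ by the conjugate $\overline{r(\omega)}$. We can hope to undo it at the frequencies where $|r|$ is not too small. The known direction of the action ensures that the other frequencies are scarce.

\begin{lemma}\label{L:direction}
For every profile and every $\kappa\in(0,1)$,
\[
\frac2\pi\int_0^\infty\one\{|r(\omega)|<\kappa\}\,\frac{d\omega}{\omega^2}\le\frac{\sigma}{n\ln(1/\kappa)}.
\]
\end{lemma}

\begin{proof}[\textsc{Proof}]
Since all $\theta_j$ are nonnegative, the entire function $r$ satisfies $|r|\le1$ on the closed upper half-plane. The Poisson inequality for bounded analytic functions \citep[Ch.~II]{Garnett1981} gives, for $y>0$,
\[
\ln|r(iy)|\le\frac y\pi\int_{-\infty}^\infty\frac{\ln|r(\omega)|}{\omega^2+y^2}\,d\omega .
\]
By Jensen's inequality, $r(iy)\ge e^{-y\sigma/n}$. Divide by $-y$, let $y\downarrow0$, and use monotone convergence. As $|r|$ is even on the real line, we obtain
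\[
\frac2\pi\int_0^\infty\frac{\ln(1/|r(\omega)|)}{\omega^2}\,d\omega\le\frac\sigma n.
\]
The numerator is nonnegative, and it exceeds $\ln(1/\kappa)$ wherever $|r|<\kappa$.
\end{proof}

Our first result gives the cost of insisting on efficiency.

\begin{theorem}\label{T:efficient}
There is a constant $\gamma>0$ such that, for all large $n$ and all $c\in[1,n/2]$,
\[
1-\frac{2+o(1)}{\ln n}\ \le\ \alpha^*(n,c)\ \le\ 1-\frac{\gamma}{\ln n}.
\]
The term $o(1)$ depends only on $n$.
\end{theorem}

\begin{proof}[\textsc{Proof}]
\emph{The mechanism.} Let $\kappa:=(\ln n)^2/\sqrt n$, with $n$ large enough that $\kappa<1$. For complex $z$, define
\[
q(z):=\frac{z}{\max\{|z|^2,\kappa^2\}}.
\]
This continuous function equals $z/\kappa^2$ on the disc $|z|\le\kappa$ and $1/\bar z$ outside it. Hence it is bounded and $\kappa^{-2}$-Lipschitz. For each agent $j$, put
\[
\sigma_j:=\sigma-\theta_j,\qquad r_j(\omega):=\frac1n\Bigl(1+\sum_{l\ne j}e^{i\omega\theta_l}\Bigr),
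\]
\[
H_j:=\frac2\pi\int_{n^{-3}}^\infty\frac{1-\operatorname{Re}\bigl[e^{i\omega(\sigma_j-c)}q(r_j(\omega))\bigr]}{\omega^2}\,d\omega .
\]
None of these depends on $\theta_j$. We compare the average of the $H_j$ with
\[
|\sigma-c|=\frac2\pi\int_0^\infty\frac{1-\cos\omega(\sigma-c)}{\omega^2}\,d\omega .
\]
There are three sources of error.

First, $H_j$ omits the frequencies below $n^{-3}$. These contribute at most $n^{-3}(\sigma-c)^2/\pi\le S/n^2$, because $|\sigma-c|\le S\le n$.

Second, $H_j$ uses $r_j$ rather than $r$. We have $|r_j-r|\le\min\{2,\omega\theta_j\}/n$. So replacing each $r_j$ by $r$ changes the average of the $H_j$ by at most
\[
\frac1{\kappa^2n}\int_{n^{-3}}^\infty\frac{\min\{2,\omega\sigma/n\}}{\omega^2}\,d\omega
\le\frac1{(\ln n)^4}\cdot\frac{4\sigma\ln n+2}{n}\le\frac{6S}{n(\ln n)^3}.
\]
Here we split the integral at $\omega=n$ and used $S\ge\max\{\sigma,1\}$.

Third, after this replacement,
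\[
\frac1n\sum_je^{i\omega(\sigma_j-c)}q(r)=e^{i\omega(\sigma-c)}\,\bar r\,q(r)=e^{i\omega(\sigma-c)}\min\Bigl\{1,\frac{|r|^2}{\kappa^2}\Bigr\}.
\]
The last factor lies in $[0,1]$ and equals one unless $|r|<\kappa$. By Lemma \ref{L:direction}, the resulting error is at most $\sigma/(n\ln(1/\kappa))\le(2+o(1))S/(n\ln n)$.

Now set $g_j:=\frac12\bigl(\frac{n}{n-1}\sigma_j+c+H_j\bigr)$. Since $\sum_j\sigma_j=(n-1)\sigma$, the three estimates give
\[
\Bigl|\frac1n\sum_jg_j-S\Bigr|\le\varepsilon_nS,\qquad\text{where }\varepsilon_n=\frac{1+o(1)}{n\ln n}
\]
depends only on $n$. Take $h_j:=\frac{n-1}{n(1-\varepsilon_n)}\,g_j$. By (\ref{EQ:surplus}),
\[
0\le b\le\frac{2(n-1)\varepsilon_n}{1-\varepsilon_n}\,S=\frac{2+o(1)}{\ln n}\,S .
\]

\medskip\noindent\emph{The lotteries.} Fix a smooth function $w\ge0$ on $[0,2\pi]$ that is symmetric about $\pi$, vanishes outside $[2\pi/3,4\pi/3]$ and integrates to one. For integers $m$, let
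\[
f(m):=\int_0^{2\pi}w(u)e^{ium}\,du .
\]
This sequence is real, even and rapidly decreasing. Fourier inversion gives $\sum_mf(m)\cos mu=2\pi w(u)$, and in particular $\sum_mf(m)=0$. From Fej\'er's identity $|m|=\frac1{2\pi}\int_0^{2\pi}\frac{1-\cos mu}{1-\cos u}\,du$ we get
\begin{equation}\label{EQ:kink}
\sum_m|m|f(m)=-\int_0^{2\pi}\frac{w(u)}{1-\cos u}\,du\le-\frac12 .
\end{equation}

Let $k$ be the even integer with $n^3\le2^k<4n^3$. Draw $M_1,\dots,M_n$ independently, each a Binomial$(k,1/2)$ variable minus $k/2$, and let $M:=\sum_jM_j$. Set
\[
\theta_j:=\frac cn\Bigl(1+\frac{2M_j}k\Bigr)\in[0,2c/n].
\]
Then $\sigma-c=2cM/(nk)$ and $S\le2c$. Define
\[
\Phi:=\operatorname{Re}\int_0^{2\pi}w(u)\prod_j\Bigl(e^{iuM_j}-\cos^k(u/2)\Bigr)\,du .
\]
Each factor has mean zero, so $\E[\Phi\mid\theta_{-j}]=0$ for every $j$. On the support of $w$ we have $|\cos^k(u/2)|\le2^{-k}\le n^{-3}$. Therefore
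\[
|\Phi-f(M)|\le(1+n^{-3})^n-1\le2n^{-2}.
\]

Let $\beta:=\Pr(M=0)$, which is of order $(nk)^{-1/2}$. The ratios $\Pr(M=m)/\beta$ are at most one, and each tends to one as $n\to\infty$. Moreover $\E|M|\le\sqrt{nk}$ and $k=O(\log n)$. By dominated convergence,
\[
\frac{\E|\Phi|}\beta\to\sum_m|f(m)|,\qquad\frac{\E[|M|\Phi]}\beta\to\sum_m|m|f(m).
\]

Let $A$ and $B$ be the lotteries obtained by reweighting the distribution of $\theta$ by the negative and positive parts of $\Phi$, respectively. Both normalizing constants equal $\E|\Phi|/2$. The lotteries have equal marginals because $\E[\Phi\mid\theta_{-j}]=0$. By (\ref{EQ:kink}), for large $n$,
\[
\E_A|M|-\E_B|M|=-\frac{2\,\E[|M|\Phi]}{\E|\Phi|}\ge\gamma_0:=\frac1{2\sum_m|f(m)|}.
\]
Since $\sigma$ has the same mean under both lotteries, $\E_AS-\E_BS\ge\gamma_0c/(nk)$.

Finally, take any mechanism that guarantees $\alpha$. By (\ref{EQ:surplus}) and Lemma \ref{L:cancel},
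\[
\E_Bb-\E_Ab=(n-1)(\E_AS-\E_BS)\ge\frac{\gamma_0c}{2k}.
\]
On the support of the lotteries, $0\le b\le2c(1-\alpha)$. Hence $1-\alpha\ge\gamma_0/(4k)$, where $k\le3\log_2n+2$.
\end{proof}

\begin{remark}
The last step only bounds the oscillation of $b$, so allowing deficits does not help. For $c=n/2$, the smallest possible value of $\sup|b|$ among efficient strategy-proof mechanisms is $\Theta(n/\log n)$.
\end{remark}

\begin{remark}\label{REM:two values}
For $c=1$, the existing upper bound on $\alpha^*$ comes from profiles with values in $\{0,1/\lfloor n/2\rfloor\}$. It is attained for three to five agents \citep{Naroditskiy2012,Guo2024}, but it cannot be attained for large $n$. On this discrete cube, $S$ is a sum of functions that each ignore one agent, plus a multiple of the parity function. As a function of the number of nonzero values, $S$ has a single nonzero second difference, equal to $1/\lfloor n/2\rfloor$. So the parity coefficient has absolute value at most $2^{-n}\max_m\binom{n-2}{m}/\lfloor n/2\rfloor=O(n^{-3/2})$. By (\ref{EQ:surplus}), these profiles admit the guarantee $1-O(n^{-1/2})$, which Theorem \ref{T:efficient} rules out on the full domain.
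\end{remark}

We now turn to the cost of insisting on balance. The decision rule is no longer given, so we do not know how strongly it responds to the reports. Example \ref{EX:raise} tells us the direction of the response, and this is enough.

\begin{theorem}\label{T:balanced}
Let $c=n/2$.
\begin{itemize}
\item[(a)] There is a balanced strategy-proof mechanism with loss at most $\frac18+\frac1{4n}$.
\item[(b)] For every sequence of strategy-proof mechanisms with $\sup|b|=o(\sqrt n)$, the losses have limit inferior at least $\frac18$.
\end{itemize}
\end{theorem}

\begin{proof}[\textsc{Proof}]
Write $x_j:=2\theta_j-1\in[-1,1]$ and $s:=\sum_jx_j$. Twice the loss at a profile equals $\max\{s,0\}-ps$.

\medskip\noindent(a) Draw a sink $j$ uniformly, and independently draw $\xi$ uniformly from $[-1,1]$. Build if and only if $s-x_j+\xi>0$. Charge the other agents taxes that satisfy (\ref{EQ:envelope}) and do not depend on $x_j$, and give the proceeds to $j$. For every draw, the mechanism is strategy-proof and balanced.

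By symmetry it suffices to consider $s\ge0$. If $s\ge2$, the project is built almost surely. Otherwise, convexity in $x_j$ gives
\[
1-p=\frac1n\sum_j\max\Bigl\{0,\frac{1+x_j-s}2\Bigr\}\le\frac1n\sum_j\frac{1+x_j}2\cdot\frac{2-s}2=\frac{2-s}4\Bigl(1+\frac sn\Bigr).
\]
Hence $s(1-p)\le\frac14(1+2/n)$.

\medskip\noindent(b) Suppose that, along a subsequence, twice the loss is at most a constant $\ell$. We must show that $\ell\ge1/4$. The deviation from efficiency, $\delta:=p-\one\{s>0\}$, satisfies
\begin{equation}\label{EQ:delta}
|\delta|\le\min\{1,\ell/|s|\}.
\end{equation}
Fix $d\in(0,1)$ and $\varepsilon\in(0,d/2)$. Implicit constants below may depend on $d$, $\varepsilon$ and $\ell$, but not on $n$.

\medskip\noindent\emph{The lotteries.} A sufficiently high Fej\'er mean of the square wave $\operatorname{sign}\cos(\pi u/(2d))$ is a function
\[
F(u)=\sum_{\omega\in\Omega}a_\omega\cos\omega u
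\]
with $|F|\le1$ everywhere and $F\ge1-\varepsilon$ on $[-(d-\varepsilon),d-\varepsilon]$. Here $\Omega$ is a finite set of positive odd multiples of $\pi/(2d)$.

We construct a density whose Fourier transform vanishes on $\Omega$. Take $0<\tau<\min\{d,1-d\}$ and $a:=d+\tau$, and let
\[
\rho_0(x):=\max\{0,\tau^2-(|x|-d)^2\}^4 .
\]
This is a sum of two identical bumps centered at $\pm d$. Its transform has the factor $\cos\omega d$, so it vanishes on $\Omega$. To fill the gap between the bumps, take a smooth even $\eta_1\ge0$ that is supported in $(-d,d)$ and positive on $[-(d-\tau),d-\tau]$. The functions $\cos\omega x$, $\omega\in\Omega$, are linearly independent on every interval. So there is a smooth even $\eta_2$, compactly supported in $\{d-\tau<|x|<a\}$, such that the transform of $\eta_1+\eta_2$ vanishes on $\Omega$. Add a small positive multiple of $\eta_1+\eta_2$ to $\rho_0$ and normalize.

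The result is an even $C^2$ density $\rho$ that is positive exactly on $(-a,a)$, is proportional to $\rho_0$ near $\pm a$, and satisfies
\begin{equation}\label{EQ:zeros}
\int e^{i\omega x}\rho(x)\,dx=0\quad\text{for all }\omega\in\Omega .
\end{equation}
Its Fisher information $I:=\int(\rho')^2/\rho$ is finite.

Let $X_1,\dots,X_n$ be independent with density $\rho$. From now on, $\E$ refers to this distribution and $s=\sum_jX_j$. Let $A$ and $B$ be the lotteries obtained by reweighting it by $1+F(s)$ and $1-F(s)$. By (\ref{EQ:zeros}), they have equal marginals. The same holds for the pairs of weights $1\pm\cos\omega s$ and $1\pm\sin\omega s$ with $\omega\in\Omega$.

\medskip\noindent\emph{Three estimates.} Let $\varphi_n$ be the density of $s$. The local limit theorem for bounded densities \citep[Ch.~VII]{Petrov1975} gives a constant $\lambda>0$ such that
\begin{equation}\label{EQ:local}
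\sup\varphi_n=O(n^{-1/2}),\qquad\sqrt n\,\varphi_n\to\lambda\ \text{ uniformly on bounded sets}.
\end{equation}
Together with (\ref{EQ:delta}), this yields
\begin{equation}\label{EQ:L2}
\E\,\delta^2=O(n^{-1/2}).
\end{equation}
Next, $\varphi_n'(u)=\varphi_n(u)\,\E\bigl[\frac1n\sum_j(\rho'/\rho)(X_j)\mid s=u\bigr]$, so $\|\varphi_n'\|_1\le\sqrt{I/n}$. Writing $\varphi_n$ as a convolution of two halves gives $\|\varphi_n'\|_\infty\le\|\varphi_n''\|_1=O(1/n)$. One integration by parts then shows that, uniformly over $|y|\le1$ and $\omega\in\Omega$,
\begin{equation}\label{EQ:shift}
\int_0^\infty e^{i\omega u}\bigl(\varphi_n(u-y)-\varphi_n(u)\bigr)\,du=O(1/n).
\end{equation}

\medskip\noindent\emph{The budget.} We have $\sum_j(2U_j-1)=ps-2b$. By (\ref{EQ:envelope}), the bounded Borel function
\[
G:=ps-2b-\sum_j\int_{-1}^{x_j}p(y,x_{-j})\,dy
\]
is a sum of functions that each ignore one agent. Fix $\omega\in\Omega$. Lemma \ref{L:cancel} gives $\E[Ge^{i\omega s}]=0$.

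Define $R(x):=\int_{-a}^xe^{i\omega y}\rho(y)\,dy$, which vanishes at both $\pm a$, and
\[
g(x):=-R(x)e^{-i\omega x}/\rho(x).
\]
The function $g$ is bounded on $(-a,a)$, because $\rho$ is monotone near each endpoint. Integration by parts gives $\E\,g(X_1)=i/\omega$, and also
\[
\E\Bigl[e^{i\omega s}\int_{-1}^{X_j}p(y,X_{-j})\,dy\Bigr]=\E\bigl[p\,e^{i\omega s}g(X_j)\bigr].
\]
Let $\zeta(x):=x-g(x)+i/\omega$, which is bounded and has mean zero. Then $\E[Ge^{i\omega s}]=0$ becomes
\begin{equation}\label{EQ:budget}
\frac{in}\omega\,\E[p\,e^{i\omega s}]=\E\Bigl[p\,e^{i\omega s}\sum_j\zeta(X_j)\Bigr]-2\,\E[b\,e^{i\omega s}].
\end{equation}
The last term is $o(\sqrt n)$ by assumption. In the first term on the right, write $p=\delta+\one\{s>0\}$. The part with $\delta$ is $O(n^{1/4})$, by (\ref{EQ:L2}) and Cauchy--Schwarz. The other part equals
\[
n\,\E\Bigl[\zeta(X_1)\int_0^\infty e^{i\omega u}\varphi_{n-1}(u-X_1)\,du\Bigr],
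\]
which is $O(1)$, by (\ref{EQ:shift}) and $\E\,\zeta(X_1)=0$. We conclude that
\begin{equation}\label{EQ:flat}
\E[p\,e^{i\omega s}]=o(n^{-1/2})\quad\text{for all }\omega\in\Omega .
\end{equation}

\medskip\noindent\emph{The influential action.} Raise every coordinate by $\varepsilon/n$. For large $n$ the new profile $X'$ lies in $[-1,1]^n$, and its sum is $s'=s+\varepsilon$. The effect of the action is
\[
D:=p(X')-p(X)\ge0 .
\]
Let $P$ and $P'$ be the densities of $X$ and $X'$. Squared Hellinger distance is subadditive over independent coordinates, so
\[
\|\sqrt{P'}-\sqrt P\|_2^2\le n(\varepsilon/n)^2I/4=O(1/n).
\]
Estimate (\ref{EQ:L2}) also holds for $X'$. Factor $P'-P=(\sqrt{P'}-\sqrt P)(\sqrt{P'}+\sqrt P)$ and apply Cauchy--Schwarz. For every Borel $\psi$ with $|\psi|\le1$, we get
\[
\E[\delta(X')\psi(s')]-\E[\delta(X)\psi(s)]=O(n^{-3/4}).
\]
Consequently,
\begin{equation}\label{EQ:action}
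\E[p(X')\psi(s')]-\E[p(X)\psi(s)]=\int_0^\infty\psi(u)\bigl(\varphi_n(u-\varepsilon)-\varphi_n(u)\bigr)\,du+O(n^{-3/4}).
\end{equation}
We apply this three times.

With $\psi=1$, (\ref{EQ:local}) gives $\sqrt n\,\E D\to\lambda\varepsilon$.

With $\psi(u)=e^{i\omega u}$, (\ref{EQ:shift}) and (\ref{EQ:flat}) give $\E[p(X')e^{i\omega s'}]=o(n^{-1/2})$. Since $s'-s$ is constant, $\E[De^{i\omega s}]=o(n^{-1/2})$, and hence $\E[DF(s)]=o(n^{-1/2})$. So the action has asymptotically the same effect under both lotteries:
\begin{equation}\label{EQ:indifference}
\sqrt n\,\E_AD\to\lambda\varepsilon,\qquad\sqrt n\,\E_BD\to\lambda\varepsilon .
\end{equation}

Finally, let $v:=d-\varepsilon$ and $\psi(u)=\one\{|u-\varepsilon|\le v\}$. The integral in (\ref{EQ:action}) is $o(n^{-1/2})$ by (\ref{EQ:local}). Therefore
\begin{align*}
\E\bigl[D\,\one\{|s|\le v\}\bigr]&=\E\bigl[p\,\one\{v<s\le v+\varepsilon\}\bigr]-\E\bigl[p\,\one\{-v\le s<-v+\varepsilon\}\bigr]+o(n^{-1/2})\\
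&\ge\frac{\lambda\varepsilon}{\sqrt n}\Bigl(1-\frac{2\ell}{d-2\varepsilon}\Bigr)+o(n^{-1/2}),
\end{align*}
where the inequality uses (\ref{EQ:delta}) and (\ref{EQ:local}).

Now we use the direction of the action. Since $D\ge0$ and $1+F\ge0$, we may discard the profiles with $|s|>v$:
\[
\E_AD=\E[D(1+F(s))]\ge(2-\varepsilon)\,\E\bigl[D\,\one\{|s|\le v\}\bigr].
\]
Comparing with (\ref{EQ:indifference}) gives
\[
(2-\varepsilon)\Bigl(1-\frac{2\ell}{d-2\varepsilon}\Bigr)\le1 .
\]
Letting $\varepsilon\downarrow0$ and $d\uparrow1$ yields $\ell\ge1/4$.
\end{proof}

The constant has a simple explanation. Think of the probability of building as rising from zero to one while $s$ increases. Lottery $A$ puts roughly double weight on the profiles with $|s|<1$, and the budget forces the rise to look the same under $A$ as under $B$. Since the probability never falls, at most half of the rise can take place in this window. So at one end of the window the decision is wrong with probability at least $1/4$. A wrong decision there costs $1/2$ in the original units, which gives $1/8$.

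\section{Discussion}\label{S:discussion}

\subsection{More than two alternatives}

Both impossibility results extend to any finite number of alternatives. It suffices to restrict attention to reports that assign the same value to every alternative but the first. In the units of \cite{NathSandholm2019}, where each valuation ranges over an interval of length $L$, every balanced strategy-proof mechanism loses at least $(1/4-o(1))L$. A fixed sink loses at most $L$. Thus randomization improves the loss by at most a constant factor, whatever the number of alternatives. Our two constructions, on the other hand, are specific to binary decisions.

\subsection{Beliefs and stakes}

In the levee example, a resident's value is the product of two things: how much she thinks the levee lowers the risk of a flood, and how much a flood would hurt her. Our mechanisms need only the product, so they do not have to separate beliefs from stakes. They do assume that utility is linear in money, with a slope that does not depend on the state. State-independence of this slope is what the test of \cite{Tsakas2021} examines, and we maintain it throughout.

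\subsection{What remains open}

Theorem \ref{T:efficient} determines the rate but not the leading constant. Its mechanism is asymptotic, and we do not claim that it improves on computer-designed mechanisms for small groups. The two theorems also leave a gap between them. When $c=n/2$, an imbalance of $o(\sqrt n)$ does not reduce the limiting loss below $1/8$, while an imbalance of order $n/\log n$ is necessary and sufficient for full efficiency. We have not determined the optimal loss for imbalances between these two orders.

\end{document}
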